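# Hardness of high-welfare approximate Nash equilibria: a short proof without PCPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Fearnley and Savani proved that, under the Exponential Time Hypothesis, finding a $(\frac18-O(\delta))$-approximate Nash equilibrium with welfare within $O(\delta)$ of the best takes time $N^{\widetilde\Omega(\log N)}$ in $N\times N$ games. Their proof rests on the PCP theorem with quasi-linear length. We give a short, self-contained reduction from 3SAT that uses no PCP theorem. It has explicit constants and works for every approximation parameter below $\frac12$.

## 1. Introduction

We consider two-player $N\times N$ games with payoffs in $[0,1]$. A pair of mixed strategies is an *$\varepsilon$-NE* if neither player can gain more than $\varepsilon$ by deviating. Its *welfare* is the sum of the two expected payoffs. The problem **$\varepsilon$-NE $\delta$-SW** asks for an $\varepsilon$-NE whose welfare is within $\delta$ of the largest welfare of any $\varepsilon$-NE.

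The Exponential Time Hypothesis (ETH) says that deterministic algorithms for 3SAT need time exponential in the number of variables. By the sparsification lemma [IPZ], it is equivalent to the following standard form, which the earlier proofs also use.

> **ETH.** For some $\kappa_0>0$, no deterministic algorithm decides satisfiability of 3-CNF formulas with $n$ clauses in time $O(2^{\kappa_0 n})$.

### Previous results

For fixed $\varepsilon,\delta>0$, the method of Lipton, Markakis and Mehta [LMM] finds, in time $N^{O(\log N)}$, an $\varepsilon$-NE whose welfare is at least that of the best exact equilibrium minus $\delta$. Hazan and Krauthgamer [HK] showed that for small $\varepsilon,\delta$ this task is as hard as finding a planted clique. Austrin, Braverman and Chlamtáč [ABC] extended this to every $\varepsilon<\frac12$.

Braverman, Ko and Weinstein [BKW] proved the first quasi-polynomial lower bound under ETH, for small $\varepsilon$. They used the free games of Aaronson, Impagliazzo and Moshkovitz [AIM]. The widest range of $\varepsilon$ that we know of under ETH is given by the following theorem, in which $\widetilde\Omega(\log N)$ means $\Omega(\log N/(\log\log N)^{O(1)})$.

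> **Theorem (Deligkas, Fearnley and Savani [DFS]).** Assume ETH and let $g=\frac1{138}$. For every sufficiently small constant $\delta>0$, the problem $\frac{1-4g\delta}{8}$-NE $\frac{g\delta}{4}$-SW requires time $N^{\widetilde\Omega(\log N)}$.

Its proof has three layers:

1. The PCP theorem with length $n\operatorname{polylog}n$, due to Dinur [Din] building on Ben-Sasson and Sudan [BS]. A PCP of merely polynomial length would not suffice.
2. A conversion of the PCP into a free game with few questions, due to Babichenko, Papadimitriou and Rubinstein [BPR].
3. A simulation of the free game by a bimatrix game that forces nearly uniform questions, analysed in seven lemmas.

Golowich's recent lower bound for free games [Gol] also starts from a PCP. Shorter PCPs are now known [GJ]. They affect only the power of $\log\log N$, which we do not try to optimise.

### Results

**Theorem 1.** *Fix a rational $\eta$ with $0<\eta\le\frac16$. From a 3-CNF formula $\varphi$ with $n$ clauses one can construct, in deterministic time $2^{O(\sqrt n\log n)}$, an $N\times N$ game with $\log N=\Theta(\sqrt n\log n)$ such that:*

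- *if $\varphi$ is satisfiable, some exact Nash equilibrium has welfare $1+2\eta$;*
- *if some $(\frac12-3\eta)$-NE has welfare at least $1+2\eta-\eta^3/50$, then $\varphi$ is satisfiable.*

**Corollary 2.** *Assume ETH, and let $\eta$ be as above. There is $\kappa>0$ such that, for all $0\le\varepsilon\le\frac12-3\eta$ and $0\le\gamma\le\eta^3/50$, the problem $\varepsilon$-NE $\gamma$-SW cannot be solved in time $N^{\kappa\log N/(\log\log N)^2}$.*

The choice $\eta=\frac18$ covers all $\varepsilon\le\frac18$ and $\gamma\le\frac1{25600}$. Since $g\delta/4=\delta/552$, this proves the theorem of [DFS] in full, for every $0<\delta\le\frac1{50}$.

### What is new

The main contribution is the proof. To our knowledge, it is the first proof of this theorem that avoids the PCP theorem. Theorem 1 uses only textbook algebra and Bertrand's postulate.

We express satisfiability by two identities between bivariate polynomials of degree $O(\sqrt n)$. One player names a row of these polynomials, the other names a column, and both are paid if they agree at the crossing point. This replaces the first two layers above.

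It also removes most of the third. Near-agreement between *any* half of the rows and *any* half of the columns already implies satisfiability, so nearly uniform play need not be enforced. The explicit constants and the extension from $\frac18$ to $\frac12$ under ETH are by-products.

The individual tools are classical:

- The greedy layout in Section 2 is a simple relative of the partition in [BPR].
- Interpolating a $\sqrt n\times\sqrt n$ table follows Aaronson and Wigderson [AW]. Certifying zeros by a quotient polynomial follows [BS].
- Lemma 4 and its method of proof are due to Polishchuk and Spielman [PS]. We prove the version we need in full. The earlier proof also depends on their result, as one ingredient of [BS].
- Guessing half of the opponent's questions goes back to Althöfer [Alt] and to Feder, Nazerzadeh and Saberi [FNS], and is used in [DFS]. Rewarding cooperation with slightly more than $\frac12$ comes from [ABC].

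**Conventions.** We write $[k]=\{1,\dots,k\}$. A polynomial in $X,Y$ has *degree at most $d$* if it has degree at most $d$ in each variable separately.

## 2. Satisfiability as two polynomial identities

Given $\varphi$ with $n$ clauses, set
$$s=\lceil 2\sqrt n\,\rceil,\qquad k=9s,\qquad d=3k,\qquad m=10d.$$
Let $F$ be a field of prime order $q$ with $2m<q<4m$, and regard $[2m]$ as a subset of $F$. All these parameters are $\Theta(\sqrt n)$.

### Laying out the formula on a grid

Give each occurrence of a variable its own copy, and tie the copies together by a cycle of implications. This preserves satisfiability. There are now at most $4n\le s^2$ clauses, and each variable lies in at most three of them.

Split the clauses into groups $1,\dots,s$ of at most $s$ clauses each. A group involves at most $3s$ variables, so each variable shares a group with fewer than $9s=k$ others. Greedily colour the variables with colours in $[k]$ so that variables sharing a group get different colours.

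In a $k\times k$ grid, place each variable of colour $b$ in cell $(a,b)$ for every group $a$ in which it occurs. No cell receives two variables. Each clause of group $a$ can be read from row $a$, and all cells of a variable lie in one column.

Define polynomials $\Phi_{ab},\Psi_{ab}\in F[z_1,\dots,z_k]$ of total degree at most 3, for $a,b\in[k]$, as follows.

- For the $j$-th clause of group $a$, let $\Phi_{aj}$ be a product with one factor per literal. The factor is $1-z_b$ for a positive literal of colour $b$, and $z_b$ for a negative one.
- For an occupied cell $(a,b)$, let $\Psi_{ab}=z_a-z_{a'}$, where $a'$ is the first row containing the same variable.
- All remaining $\Phi_{ab}$ and $\Psi_{ab}$ are zero.

Then $\varphi$ is satisfiable if and only if some matrix $M\in F^{k\times k}$ satisfies
$$\Phi_{ab}(M_{a1},\dots,M_{ak})=0,\qquad \Psi_{ab}(M_{1b},\dots,M_{kb})=0\qquad\text{for all }a,b\in[k]. \tag{1}$$

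Indeed, a satisfying assignment written into the grid solves (1). Conversely, in a solution of (1), the $\Psi$-equations give each variable a single value in $F$. Declare the variable true exactly when this value is $1$. Each clause has a vanishing factor, and the corresponding literal is true.

### Interpolating

Interpolate coefficient by coefficient to get polynomials $\Phi(X,Y;z)$ and $\Psi(X,Y;z)$ with
$$\Phi(a,b;z)=\Phi_{ab}(z),\qquad \Psi(a,b;z)=\Psi_{ab}(z)\qquad(a,b\in[k]).$$
They have degree less than $k$ in each of $X,Y$, and total degree at most 3 in $z$. Let $Z(T)=\prod_{a\in[k]}(T-a)$. Consider the following identities in unknown polynomials $f_1,f_2,f_3\in F[X,Y]$:
$$\Phi\big(X,Y;\,f_1(X,1),\dots,f_1(X,k)\big)=Z(X)\,f_2(X,Y), \tag{R}$$
$$\Psi\big(X,Y;\,f_1(1,Y),\dots,f_1(k,Y)\big)=Z(Y)\,f_3(X,Y). \tag{C}$$

**Lemma 3.** *If (R) and (C) have a common solution, then $\varphi$ is satisfiable. If $\varphi$ is satisfiable, they have a common solution of degree at most $d$.*

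*Proof.* Given a solution, substituting $(X,Y)=(a,b)\in[k]^2$ shows that $M_{ab}=f_1(a,b)$ solves (1).

Conversely, let $M$ solve (1), and let $f_1$ be the polynomial of degree less than $k$ with $f_1(a,b)=M_{ab}$. The left side of (R) vanishes on $[k]^2$ and has degree less than $k$ in $Y$. It therefore becomes the zero polynomial under each substitution $X=a\in[k]$, so it is divisible by $Z(X)$. Its degree in $X$ is less than $4k$, so the quotient $f_2$ has degree at most $3k=d$. The polynomial $f_3$ is obtained symmetrically. ∎

## 3. Checking the identities with one row and one column

To check (R) at $X=x$, one needs only the rows $f_i(x,Y)$. To check (C) at $Y=y$, one needs only the columns $f_i(X,y)$. This suggests the following definitions. We call the elements of $[2m]$ *questions*.

- A *row answer* to question $x$ is a triple $r=(r_1,r_2,r_3)$ of polynomials in $F[Y]$ of degree at most $d$ such that
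$$\Phi\big(x,Y;\,r_1(1),\dots,r_1(k)\big)=Z(x)\,r_2(Y).$$
- A *column answer* to question $y$ is a triple $c=(c_1,c_2,c_3)$ of polynomials in $F[X]$ of degree at most $d$ such that
$$\Psi\big(X,y;\,c_1(1),\dots,c_1(k)\big)=Z(y)\,c_3(X).$$
- These two answers *agree* if $r(y)=c(x)$ in $F^3$.

We first show that rows and columns which mostly agree come mostly from one polynomial.

**Lemma 4 (after [PS]).** *Let $A,B\subseteq F$ each have more than $5d$ elements. Let $r_x\in F[Y]$ for $x\in A$, and $c_y\in F[X]$ for $y\in B$, have degree at most $d$. Suppose that $r_x(y)\ne c_y(x)$ for at most $d^2$ pairs $(x,y)\in A\times B$. Then some $f\in F[X,Y]$ of degree at most $2d$ satisfies $f(x,Y)=r_x$ for all but at most $d$ elements $x\in A$, and $f(X,y)=c_y$ for all but at most $d$ elements $y\in B$.*

*Proof.* **Mask the disagreements.** Since $(d+1)^2>d^2$, some nonzero $E\in F[X,Y]$ of degree at most $d$ vanishes at every pair where they occur. Thus $E(x,y)r_x(y)=E(x,y)c_y(x)$ on all of $A\times B$.

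Pick $2d+1$ elements $x\in A$, and interpolate in $X$ to get $P$ of degree at most $2d$ with $P(x,Y)=E(x,Y)r_x(Y)$ for these $x$. Then
$$P(X,y)=E(X,y)\,c_y(X)\quad(y\in B),\qquad P(x,Y)=E(x,Y)\,r_x(Y)\quad(x\in A). \tag{2}$$
To see this, note that all sides have degree at most $2d$. The first identity holds at the $2d+1$ chosen points, hence identically. The second then holds at every point of $B$, hence identically.

**Cancel common factors.** Delete from $A$ the at most $d$ elements for which $E(x,Y)$ is the zero polynomial, and likewise for $B$. Each set keeps more than $4d$ elements. Divide $E$ and $P$ by their greatest common divisor. This divisor is not identically zero on any remaining row or column, so (2) still holds, now with $E$ and $P$ coprime. It suffices to show that $E$ is now constant, since then $f=P/E$ works.

**Count the roots of a determinant.** Suppose $E$ is not constant. By symmetry we may assume $e:=\deg_YE\ge\deg_XE$, so $1\le e\le d$. Form a matrix over $F[X]$ whose $2d+e$ rows list the coefficients, with respect to $Y$, of
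$$E,\ YE,\ \dots,\ Y^{2d-1}E,\qquad P,\ YP,\ \dots,\ Y^{e-1}P.$$

These rows are linearly independent. Indeed, a relation over $F[X]$ reads $UE=VP$ with $U,V\in F[X,Y]$ and $\deg_YV<e$. By coprimality and unique factorisation, $E$ divides $V$, which forces $V=0$ and then $U=0$. Hence some minor $\Delta(X)$ of order $2d+e$ is nonzero. Entries in the first $2d$ rows have degree at most $e$, and entries in the last $e$ rows have degree at most $2d$. So $\deg\Delta\le4de$.

Now fix $x\in A$, and replace each row $Y^jP$ by $Y^j(P-r_xE)$. Since $\deg(Y^jr_x)<2d$, this subtracts a linear combination of the first $2d$ rows, so $\Delta$ is unchanged. By (2), each of the $e$ new rows is divisible by $X-x$. Thus $(X-x)^e$ divides $\Delta$ for every $x\in A$. This gives $\deg\Delta\ge e|A|>4de$, a contradiction. ∎

**Lemma 5.**

*(a) If $\varphi$ is satisfiable, one can choose a row answer and a column answer to every question so that all row–column pairs agree.*

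*(b) Let $A$ and $B$ be sets of $m$ questions each. Suppose one can choose a row answer to each $x\in A$ and a column answer to each $y\in B$ so that at most $m^2/100$ pairs disagree. Then $\varphi$ is satisfiable.*

*Proof.* (a) Take the rows and columns of the solution $(f_1,f_2,f_3)$ from Lemma 3.

(b) Since $m^2/100=d^2$, Lemma 4 applies to each of the three components of the answers. It gives $f_1,f_2,f_3$ of degree at most $2d$. For at least $m-3d=7d$ elements $x\in A$, the chosen row answer is $(f_1(x,Y),f_2(x,Y),f_3(x,Y))$, so (R) holds at $X=x$. Both sides of (R) have degree at most $k+6d<7d$ in $X$, so (R) holds identically. The same argument on columns gives (C). By Lemma 3, $\varphi$ is satisfiable. ∎

## 4. The game: proof of Theorem 1

Each player has two kinds of pure strategy:

- **Answer:** choose a question and an answer to it. The row player uses row answers, and the column player uses column answers.
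- **Guess:** choose a set of $m$ of the $2m$ questions.

The payoffs are as follows.

- If both players answer and the answers agree, each gets $\frac12+\eta$.
- If one player guesses a set and the other answers a question in that set, the guesser gets $1$ and the other gets $0$.
- In every other case both get $0$.

Each player has at most $N:=2m\,q^{3(d+1)}+2^{2m}$ strategies, and $\log N=\Theta(\sqrt n\log n)$. Duplicate strategies to make the game exactly $N\times N$, which affects neither claim of the theorem. The game can be written down by enumeration in time polynomial in $N$.

**Completeness.** Suppose $\varphi$ is satisfiable. Let each player pick a uniformly random question and answer it as in Lemma 5(a). Each earns $\frac12+\eta$. No other answer earns more, and every guess earns exactly $\frac12$. This is an exact equilibrium with welfare $1+2\eta$.

**Soundness.** Take a $(\frac12-3\eta)$-NE with welfare at least $1+2\eta-\eta^3/50$. Let $\theta$ be the probability that the outcome is anything other than two agreeing answers. Such outcomes have welfare at most $1$, so the expected welfare is at most $1+2\eta-2\eta\theta$. Therefore
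$$\theta\le\eta^2/100.$$

Let $p_x$ be the probability that the row player answers question $x$, so $\sum_xp_x\ge1-\theta$. Let $A$ consist of the $m$ questions with the largest $p_x$. The column player earns at most $\frac12+\eta+\theta$, and would earn $\sum_{x\in A}p_x$ by guessing $A$. Hence
$$\sum_{x\in A}p_x\le\Big(\frac12+\eta+\theta\Big)+\Big(\frac12-3\eta\Big)=1-2\eta+\theta.$$
The other $m$ questions thus have total probability at least $2\eta-2\theta\ge\eta$. By the choice of $A$, it follows that $p_x\ge\eta/m$ for every $x\in A$. Symmetrically, there is a set $B$ of $m$ questions, each of which the column player answers with probability at least $\eta/m$.

For each $x\in A$, draw a row answer from the row player's strategy conditioned on answering $x$. Independently, draw a column answer to each $y\in B$ from the column player's strategy conditioned on answering $y$. Let $\theta_{xy}$ be the probability that the answers drawn for $x$ and $y$ disagree. Since the players randomise independently,
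$$\theta\ \ge\ \frac{\eta^2}{m^2}\sum_{(x,y)\in A\times B}\theta_{xy}.$$
So the expected number of disagreeing pairs is at most $\theta m^2/\eta^2\le m^2/100$. Some draw has at most this many, and Lemma 5(b) shows that $\varphi$ is satisfiable. ∎

## 5. Proof of Corollary 2

Given $\varphi$, build the game of Theorem 1 and run an algorithm for $\varepsilon$-NE $\gamma$-SW on it. Accept if and only if the output has welfare at least $1+2\eta-\eta^3/50$.

If $\varphi$ is satisfiable, the exact equilibrium is an $\varepsilon$-NE of welfare $1+2\eta$. The output then has welfare at least $1+2\eta-\gamma$, and we accept. Conversely, the output is always a $(\frac12-3\eta)$-NE, so acceptance implies that $\varphi$ is satisfiable.

Since $\log N=\Theta(\sqrt n\log n)$, we have $(\log N/\log\log N)^2=\Theta(n)$. An algorithm running in time $N^{\kappa\log N/(\log\log N)^2}$ would therefore decide $\varphi$ in time $2^{O(\kappa n)+o(n)}$. For sufficiently small $\kappa$, this contradicts ETH. ∎

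**Remark.** The same proof applies to the easier problem in which the output is compared only with the best *exact* equilibrium. For that problem the range $\varepsilon<\frac12$ is optimal: a $\frac12$-NE with at least the welfare of the best exact equilibrium can be found in polynomial time [ABC].
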